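\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ve{\varepsilon}
\def\wh{\widehat}
\def\sm{{s_{\mathbf{m}}}}
\def\rd{\mathrm{d}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\w{\mathrm{w}}
\def\bn{\mathbf{n}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\ind{\mathbf{1}}
\def\cW{\mathcal{W}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}

\title{The minimizing path of the Brownian snake: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Le Gall showed that the path along which the one-dimensional Brownian snake
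reaches its minimum is a Bessel process of dimension $-5$. We derive this
theorem, the associated spine decomposition and the version for super-Brownian
motion from one exact first-moment computation at a fixed height of the tree.
\end{abstract}

\section{Introduction}

Cutting a Brownian object at an extremum tends to produce a Bessel process. The
model for such statements is Williams' description of the Brownian excursion
seen from its maximum. In \cite{LG}, Le Gall found a counterpart for the
Brownian snake, in which the extremum is the lowest spatial position and the
dimension of the Bessel process is $-5$. His result has become a standard tool
of Brownian geometry, see for instance \cite{CLG,LGstars,LGvol}. The purpose of
this note is to give it a short proof.

To state the result, let $\N_0$ be the excursion measure of the one-dimensional
Brownian snake $(W_s)_{s\geq0}$ started from $0$, and let $W_*$ be the smallest
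value taken by the paths $W_s$. Two facts are needed to set up the problem, and
we take them as known, as does \cite{LG}. First,
\begin{equation}
\label{lawmin}
\N_0(W_*\leq -a)=\frac{3}{2a^2},\qquad a>0
\end{equation}
(\cite[Section VI.1]{LGZ}, \cite[Lemma 2.1]{LGW}). Second, $\N_0$ a.e.\ there
is only one time $\sm$ at which the tip of the snake equals $W_*$
\cite[Proposition 2.5]{LGW}. Theorem \ref{path} below says that, given
$W_*=-a$, the path $a+W_\sm$ is a Bessel process of dimension $-5$ run from $a$
down to $0$. Theorem \ref{spine} says that the subtrees on the two sides of this
path form independent Poisson measures of snake excursions staying above $W_*$.
These are Theorems 5 and 6 of \cite{LG}.

The original proof approximates $\sm$ by the first hitting times of dyadic
levels. It imports the law of the snake at such a time (a Bessel process of
dimension $-3$, see \cite[Theorem 4.6.2]{DLG}), computes an exponential
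functional of that process, changes measure twice, and lets the mesh tend to
$0$ with a uniform control of the error. A second approximation argument gives
the spine decomposition. We fix a height $t$ in the tree instead of a level in
space. If the minimum is attained above height $t$, then exactly one of the
subtrees rooted at that height goes lower than the whole remainder of the tree.
We can therefore sum over all these subtrees, and the sum is evaluated by
Bismut's decomposition of the It\^o measure. The ancestral line of a subtree
carries a Brownian motion $B$. By \eqref{lawmin}, the subtree has its minimum at
$-a$ with density $3(a+B_t)^{-3}$, and the trees grafted on the ancestral line
avoid $-a$ with probability $\exp(-6\int_0^t(a+B_r)^{-2}\rd r)$. Up to the
factor $3a^{-3}$, the product of these two terms is the Girsanov density of the
Bessel process of dimension $-5$. Thus no discretization, no hitting
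distribution and no Markov property of the snake is required.

The ingredients have a history. Cutting a tree at a fixed height and singling
out one subtree by a Palm formula is the method used by Abraham and Delmas
\cite{AD} to decompose a L\'evy tree at its highest point; they attribute the
idea to the proof of \cite[Theorem 4.6.2]{DLG}. The closest work is that of
Delmas and H\'enard \cite{DH} on the last individual alive in a superprocess.
They also rely on a Bismut decomposition, and the density of their spine is the
derivative of a tail function multiplied by a Feynman--Kac weight. Our argument
is this scheme, applied to the lowest position in place of the greatest height.
Lemma \ref{girsanov} is a case of the absolute continuity relations of Yor
\cite{Yor} and Pitman and Yor \cite{PY}, a variant of which is used in
\cite{LG}, and Lemma \ref{cut} is a form of the usual many-to-one formula. We
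claim no novelty for these two lemmas, but we prove both from classical facts
about linear Brownian motion. Let us also mention that Jansons and Rogers
\cite{JR} decomposed branching Brownian motion at its minimum.

The two lemmas occupy Section 2. The theorems are proved in Section 3, and
Section 4 transfers the first of them to super-Brownian motion.

\section{Preliminaries}

Let $\cW$ be the space of continuous paths $\w:[0,\zeta_\w]\to\R$ with finite
lifetime $\zeta_\w\geq0$. Its Borel $\sigma$-field is generated by $\zeta_\w$
and the variables $\w(r\wedge\zeta_\w)$, $r\geq 0$. We write
$\wh\w=\w(\zeta_\w)$ for the tip of $\w$, and $\w|_t$ for the restriction of a
path to $[0,t]$. Throughout, $B$ is a linear Brownian motion started from $0$
under $P$, and test functions are nonnegative and measurable.

\subsection{Bessel processes}

The Bessel process of dimension $-5$ started from $a>0$ is the solution of
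\begin{equation}
\label{sde}
\rd R_r=\rd\beta_r-\frac{3}{R_r}\,\rd r,\qquad R_0=a,
\end{equation}
where $\beta$ is a Brownian motion, up to the time $T$ at which it hits $0$.
This time is finite because the drift is negative. We denote the law of
$(R_r-a)_{0\leq r\leq T}$ by $\bQ_a$. It is carried by paths going from $0$ to
$-a$, and by scaling it depends continuously on $a$. For $t\geq0$, put
$$M^a_t=\ind\Big\{\min_{[0,t]}B>-a\Big\}\,\Big(\frac{a}{a+B_t}\Big)^3
\exp\Big(-6\int_0^t\frac{\rd r}{(a+B_r)^2}\Big).$$

\begin{lemma}
\label{girsanov}
For $a,t>0$ and any test function $F$ on $\cW$,
$$E\big[M^a_t\,F(B|_t)\big]=\int\bQ_a(\rd\w)\,\ind\{\zeta_\w>t\}\,F(\w|_t).$$
\end{lemma}

\begin{proof}
For $0<\ve<a$, let $\tau_\ve$ and $T_\ve$ be the hitting times of $\ve$ by
$a+B$ and by $R$. Since $\frac12(x^{-3})''=6x^{-2}\cdot x^{-3}$, It\^o's formula
gives $\rd M^a_r=-3M^a_r(a+B_r)^{-1}\rd B_r$ on $[0,\tau_\ve]$. Being bounded,
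$M^a_{r\wedge\tau_\ve}$ is a martingale. By Girsanov's theorem, under the
probability measure $M^a_{t\wedge\tau_\ve}\cdot P$ the process $a+B$ solves
\eqref{sde} up to time $t\wedge\tau_\ve$. The drift is Lipschitz on
$[\ve,\infty)$, so uniqueness in law yields
$$E\big[M^a_t\,F(B|_t)\,\ind\{\tau_\ve>t\}\big]
=E\big[F((R-a)|_t)\,\ind\{T_\ve>t\}\big].$$
Now let $\ve\downarrow0$ and use monotone convergence.
\end{proof}

\subsection{The Brownian snake}

Let $\bn$ be the It\^o measure of positive Brownian excursions, with the
normalization $\bn(\sup e>\ve)=1/(2\ve)$, and let $\sigma=\sigma(e)$ be the
duration of $e$. Let $\bP_h$ be the law of Brownian motion started from $h>0$
and stopped at $0$. We use two classical results.

\begin{itemize}
\item[(I)] (L\'evy, It\^o \cite[Theorems VI.2.3 and XII.2.4]{RY}) Let $e_j$ be
the excursions of a path above its running minimum, and let $r_j$ be the height
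at which $e_j$ starts. Under $\bP_h$, the measure $\sum_j\delta_{(r_j,e_j)}$ is
Poisson with intensity $2\,\ind_{[0,h]}(r)\,\rd r\,\bn(\rd e)$.

\item[(B)] (Bismut \cite[Theorem XII.4.7 and Corollary VII.4.6]{RY}) The image
of the measure $\bn(\rd e)\,\ind_{[0,\sigma(e)]}(s)\,\rd s$ under
$(e,s)\mapsto\big(e((s-\cdot)^+),\,e(s+\cdot)\big)$ is
$\int_0^\infty\rd h\;\bP_h\otimes\bP_h$. In particular, gluing the two paths
back to back sends the latter measure to $\sigma(e)\,\bn(\rd e)$.
\end{itemize}

The snake driven by an excursion $\zeta$ and started from $x$ is the continuous
$\cW$-valued process $(W_s)_{s\geq0}$ such that $W_s$ has lifetime $\zeta_s$ and
the variables $W_s(r)$ form a Gaussian family with mean $x$ and covariance
\begin{equation}
\label{cov}
\mathrm{cov}\big(W_s(r),W_{s'}(r')\big)=r\wedge r'\wedge\min_{[s,s']}\zeta,
\qquad s\leq s'.
\end{equation}
Choosing $\zeta$ according to $\bn$ defines the measure $\N_x$ on
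$\Omega=C(\R_+,\cW)$, see \cite[Chapter IV]{LGZ}. Outside a negligible set, which
we discard, $W_s$ and $W_{s'}$ agree up to time $\min_{[s,s']}\zeta$ for all
$s\leq s'$. For $\omega\in\Omega$ we set $\omega_*=\inf_s\wh\omega_s$.

\medskip
\noindent{\it Subtrees.} Call $(g,d)$ an excursion interval at height $r$ if
$\zeta_g=\zeta_d=r$ and $\zeta>r$ on $(g,d)$. Then $W_g=W_d$, and the
corresponding subtree $W^{g,d}\in\Omega$ is given by
$$W^{g,d}_s(v)=W_{(g+s)\wedge d}(r+v),\qquad 0\leq v\leq\zeta_{(g+s)\wedge d}-r.$$
For $s\in(0,\sigma)$, the subtrees to the right of $W_s$ are recorded in the
point measure
$$\hat\cN_s=\sum\delta_{(\zeta_g,\,W^{g,d})}$$
on $\R_+\times\Omega$, where $(g,d)$ runs over the connected components of
$\{s'>s:\zeta_{s'}>\min_{[s,s']}\zeta\}$. The subtrees to the left are recorded
in $\check\cN_s$, which is defined in the same way with time running backwards
from $s$. We set $\Gamma_s=(W_s,\check\cN_s,\hat\cN_s)$.

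Consider any triple $\Gamma=(\w,\nu,\nu')$ made of a path and two point measures
on $\R_+\times\Omega$. For $t\leq\zeta_\w$, its truncation $\Gamma|_t$ is
obtained by restricting $\w$ to $[0,t]$ and $\nu,\nu'$ to $[0,t]\times\Omega$.
We write $\Gamma>y$ if $\min\w>y$ and every atom $(r,\omega)$ of $\nu+\nu'$
satisfies $\omega_*>y$.

\medskip
\noindent{\it Cutting at height $t$.} Fix $t>0$ and let $\cE_t$ be the set of
excursion intervals at height $t$. For $(g,d)\in\cE_t$, the part of the tree
outside $W^{g,d}$ is described by
$\Gamma^{g,d}=(W_g,\check\cN_g,\hat\cN_d)$. We have
\begin{align}
\Gamma_s|_t&=\Gamma^{g,d}\quad\text{for all }s\in(g,d),\label{trunc}\\
\Gamma^{g,d}>y\ &\Longleftrightarrow\ \wh W_s>y\ \text{ for all }
s\in[0,\sigma]\setminus(g,d).\label{outside}
\end{align}
Indeed, \eqref{trunc} holds because $d$ is the first time after $s$, and $g$ the
last time before $s$, at which $\zeta$ equals $t$. As for \eqref{outside}, a time
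$s\geq d$ either lies in one of the intervals defining $\hat\cN_d$, or satisfies
$\zeta_s=\min_{[d,s]}\zeta$. In the second case $\wh W_s=W_d(\zeta_s)$, and all
values of $W_d$ arise in this way. Times $s\leq g$ are treated symmetrically.

Finally, let $\Xi_t=(B|_t,\cM,\cM')$, where, given $B$, the point measures $\cM$
and $\cM'$ are independent and Poisson with intensity
$2\,\ind_{[0,t]}(r)\,\rd r\,\N_{B_r}(\rd\omega)$.

\begin{lemma}
\label{cut}
For $t>0$ and any test function $\Phi$,
$$\N_0\Big(\sum_{(g,d)\in\cE_t}\Phi(\Gamma^{g,d},W^{g,d})\Big)
=E\Big[\int\N_{B_t}(\rd\omega)\,\Phi(\Xi_t,\omega)\Big].$$
\end{lemma}

\begin{proof}
We begin with the lifetime. An interval $(g,d)\in\cE_t$ splits $\zeta$ into the
three pieces $f=\zeta_{(g-\cdot)^+}$, $f'=\zeta_{d+\cdot}$ and
$e=\zeta_{(g+\cdot)\wedge d}-t$. We claim that
\begin{equation}
\label{three}
\bn\Big(\sum_{(g,d)\in\cE_t}G(f,f',e)\Big)
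=\int\bP_t(\rd f)\,\bP_t(\rd f')\,\bn(\rd e)\,G(f,f',e).
\end{equation}
The sum on the left is the integral, over $\{s:\zeta_s>t\}$, of
$G(f,f',e)/\sigma(e)$ evaluated for the interval containing $s$. Apply (B).
Given $\zeta_s=h>t$, cut the two Brownian paths issued from $s$ when they first
hit $t$. By the strong Markov property, $f$, $f'$ and $e$ are independent, $f$
and $f'$ have law $\bP_t$, and $e$ is the gluing of two independent paths with
law $\bP_{h-t}$. After integration over $h>t$, the last assertion of (B) shows
that $e$ is distributed according to $\sigma(e)\,\bn(\rd e)$. The factors
$\sigma(e)$ cancel, which proves \eqref{three}.

Now condition on $\zeta$ and fix $(g,d)\in\cE_t$. By \eqref{cov}, $W_g$ is a
Brownian path with lifetime $t$. If $s$ belongs to an excursion interval at
height $r$ and $s'$ does not, then the minimum of $\zeta$ between $s$ and $s'$ is
at most $r$, so that $W_s(r+v)-W_s(r)$ is uncorrelated with $W_{s'}$. It follows
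that $W^{g,d}$ and the subtrees in $\check\cN_g$ and $\hat\cN_d$, once translated
to start from $0$, are independent of each other and of $W_g$. By \eqref{cov}
again, they are the snakes driven by $e$ and by the excursions of $f$ and $f'$
above their running minima. Before translation, a subtree at height $r$ starts
from $W_g(r)$. It remains to integrate this description against the right-hand
side of \eqref{three}. The excursion $e$ produces $\N_{B_t}(\rd\omega)$, while
$f$ and $f'$ produce $\cM$ and $\cM'$, by (I) and the marking theorem for Poisson
measures.
\end{proof}

\section{The main results}

Since $\wh W_0=\wh W_\sigma=0$, the uniqueness of $\sm$ implies that $W_*<0$ and
$\zeta_\sm>0$, $\N_0$ a.e.

\begin{theorem}
\label{path}
For any test function $F$ on $\cW$,
\begin{equation}
\label{main}
\N_0\big(F(W_\sm)\big)=\int_0^\infty\frac{3\,\rd a}{a^3}\int\bQ_a(\rd\w)\,F(\w).
\end{equation}
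In other words, given $W_*=-a$, the path $a+W_\sm$ is a Bessel process of
dimension $-5$ started from $a$ and stopped when it reaches $0$.
\end{theorem}

\begin{proof}
Fix $t>0$. We have $\zeta_\sm>t$ exactly when $\sm$ lies in an interval
$(g,d)\in\cE_t$, and this interval is then unique. By \eqref{outside} and the
uniqueness of $\sm$, a given interval contains $\sm$ if and only if
$\Gamma^{g,d}>W^{g,d}_*$. In that case $W_*=W^{g,d}_*$, and
$\Gamma_\sm|_t=\Gamma^{g,d}$ by \eqref{trunc}. Hence Lemma \ref{cut} gives, for
any test function $H$,
\begin{align}
\N_0\big(\ind\{\zeta_\sm>t\}\,H(-W_*,\Gamma_\sm|_t)\big)
&=\N_0\Big(\sum_{(g,d)\in\cE_t}\ind\{\Gamma^{g,d}>W^{g,d}_*\}\,
H(-W^{g,d}_*,\Gamma^{g,d})\Big)\nonumber\\
&=E\Big[\int\N_{B_t}(\rd\omega)\,\ind\{\Xi_t>\omega_*\}\,
H(-\omega_*,\Xi_t)\Big]\nonumber\\
&=\int_0^\infty\rd a\;E\Big[\frac{3}{(a+B_t)^3}\,\ind\{\Xi_t>-a\}\,
H(a,\Xi_t)\Big].\label{key}
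\end{align}
For the last line, note that $\Xi_t>-a$ forces $a>0$ and $a+B_t>0$, and that by
\eqref{lawmin} the density of $-\omega_*$ under $\N_x$ is $3(a+x)^{-3}$ for
$a>-x$.

Given $B$, on the event $\{\min_{[0,t]}B>-a\}$, the number of atoms of $\cM+\cM'$
with $\omega_*\leq-a$ is a Poisson variable with mean
$$4\int_0^t\N_{B_r}(W_*\leq-a)\,\rd r=6\int_0^t\frac{\rd r}{(a+B_r)^2}.$$
Therefore $3(a+B_t)^{-3}\,P(\Xi_t>-a\mid B)=3a^{-3}M^a_t$. If $H$ depends on the
triple only through its path, \eqref{key} and Lemma \ref{girsanov} now give
\begin{align*}
\N_0\big(\ind\{\zeta_\sm>t\}\,H(-W_*,W_\sm|_t)\big)
&=\int_0^\infty\frac{3\,\rd a}{a^3}\,E\big[M^a_t\,H(a,B|_t)\big]\\
&=\int_0^\infty\frac{3\,\rd a}{a^3}\int\bQ_a(\rd\w)\,\ind\{\zeta_\w>t\}\,
H(a,\w|_t).
\end{align*}

The two measures in \eqref{main} thus agree on all sets
$\{\zeta_\w>t,\ (\wh\w,\w|_t)\in C\}$, with $t>0$ and $C$ measurable. These sets
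form a $\pi$-system. It generates the Borel $\sigma$-field on $\{\zeta_\w>0\}$,
because a path is the limit of its restrictions to $[0,t]$ as $t$ increases to
$\zeta_\w$ along the rationals. It also contains the sets
$\{\zeta_\w>1/n,\ \wh\w<-1/n\}$, which have finite mass and whose union carries
both measures. So the two measures are equal.
\end{proof}

\noindent{\it Remark.} The computation shows where the dimension comes from. Let
$u(x)=3/(2x^2)$. The subtree containing the minimum contributes the weight $-u'$,
and each side of the ancestral line contributes killing at rate $2u$. These two
effects combine into a local martingale because
$\frac12(u')''=4u\,u'$, which is the derivative of the equation
$\frac12u''=2u^2$. The resulting drift is $u''/u'=-3/x$.

\medskip
Formula \eqref{key} also contains the law of the subtrees branching off the
minimizing path.

\begin{theorem}
\label{spine}
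Under $\N_0$ and given $W_\sm$, the point measures $\check\cN_\sm$ and
$\hat\cN_\sm$ are independent, and each of them is Poisson with intensity
$$2\,\ind_{[0,\zeta_\sm]}(r)\,\ind\{\omega_*>W_*\}\,\rd r\,
\N_{W_\sm(r)}(\rd\omega).$$
\end{theorem}

\begin{proof}
Let $\Pi_{a,\w}$ be the law of a pair of independent Poisson measures with
intensity
$2\,\ind_{[0,\zeta_\w]}(r)\,\ind\{\omega_*>-a\}\,\rd r\,\N_{\w(r)}(\rd\omega)$,
and set
$$\bar H(a,\w)=\int\Pi_{a,\w}(\rd\nu,\rd\nu')\,H\big(a,(\w,\nu,\nu')\big).$$
The restrictions of a Poisson measure to disjoint sets are independent. So, given
$B$ and the event $\{\Xi_t>-a\}$, the pair $(\cM,\cM')$ has law $\Pi_{a,B|_t}$,
and the right-hand side of \eqref{key} is unchanged when $H(a,\Xi_t)$ is replaced
by $\bar H(a,B|_t)$. Hence
$$\N_0\big(\ind\{\zeta_\sm>t\}\,H(-W_*,\Gamma_\sm|_t)\big)
=\N_0\big(\ind\{\zeta_\sm>t\}\,\bar H(-W_*,W_\sm|_t)\big).$$
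Restriction to $[0,t]\times\Omega$ maps $\Pi_{a,\w}$ to $\Pi_{a,\w|_t}$. The last
display therefore says that the law of $\Gamma_\sm$ and the law asserted in the
theorem agree on the sets $\{\zeta_\w>t,\ (\wh\w,\Gamma|_t)\in C\}$.

Both laws are carried by triples whose atoms all have heights smaller than
$\zeta_\w$. This is clear for the second law. For the first, a subtree at height
$\zeta_\sm$ would provide two times $g<d$ with $W_g=W_d=W_\sm$, contradicting the
uniqueness of $\sm$. Such a triple is recovered from its truncations by letting
$t$ increase to $\zeta_\w$ along the rationals, so the $\pi$-system argument that
ends the previous proof applies again.
\end{proof}

\section{Applications to super-Brownian motion}

For completeness we deduce Proposition 7 and Corollary 8 of \cite{LG}, by
essentially the same Poisson argument as there. Let $\mu$ be a nonzero finite
measure on $\R$ whose support has a finite infimum $m$. Super-Brownian motion $X$
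with branching mechanism $2u^2$ and initial value $\mu$ can be built from a
Poisson measure $\sum_i\delta_{(x_i,\omega^i)}$ with intensity
$\mu(\rd x)\,\N_x(\rd\omega)$ \cite[Section IV.4]{LGZ}. Its historical paths are
then the paths $\omega^i_s$, together with the trivial paths at the points of the
support of $\mu$. The infimum of its range is $m_X=m\wedge\inf_i\omega^i_*$, and
\eqref{lawmin} gives, for $y<m$,
$$p(y):=P(m_X>y)=\exp\Big(-\frac32\int\frac{\mu(\rd x)}{(x-y)^2}\Big).$$
Let $\w_{\min}$ be the historical path ending at $m_X$. On the event $\{m_X=m\}$,
whose probability is $p(m-)$, it is the trivial path at $m$.

\begin{corollary}
For any test function $F$ on $\cW$,
$$E\big[\ind\{m_X<m\}\,F(\w_{\min})\big]
=\int\mu(\rd x)\int_{-\infty}^m\frac{3\,p(y)\,\rd y}{(x-y)^3}
\int\bQ_{x-y}(\rd\w)\,F(x+\w).$$
In particular, given $\w_{\min}(0)=x$ and $m_X=y<m$, the path $\w_{\min}-y$ is a
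Bessel process of dimension $-5$ started from $x-y$ and stopped when it reaches
$0$.
\end{corollary}

\begin{proof}
By \eqref{lawmin}, the values $\omega^i_*$ below $m$ are distinct, and only
finitely many of them lie below any $y<m$. On $\{m_X<m\}$, the path $\w_{\min}$
is thus the minimizing path of the unique atom that goes lower than all the
others. By the Palm formula for Poisson measures, the left-hand side equals
$$\int\mu(\rd x)\,\N_x\big(\ind\{W_*<m\}\,p(W_*)\,F(W_\sm)\big).$$
Apply Theorem \ref{path}, translated by $x$, and set $y=x-a$.
\end{proof}

\end{document}
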